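\documentclass[nofootinbib,prd,preprint]{revtex4-1}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\dd}{\,{\rm d}}
\newcommand{\ve}{\varepsilon}
\newcommand{\E}{\mathcal{E}}

\begin{document}
\title{Smooth and Exact Oscillons in Massive Galileon Effective Field Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study localized oscillating solutions that are held together by the quartic galileon alone. The existing candidates are small-amplitude approximations with $C^1$ profiles, and they require a mass above the cut-off. We show that their profile equation has no localized $C^1$ solution, and trace the problem to a six-derivative term that the expansion discards. Keeping this term, we prove that in 3 + 1 dimensions there is a real-analytic, nodeless, exponentially localized profile at every frequency below the mass. It gives exact, non-radiating solutions of the $\mathrm{SO}(2)$ massive galileon for any ratio of the mass to the cut-off. It also gives smooth quasi-breathers of a single real galileon with a small sound speed or a suitable static source. Finally, we derive a sum rule, valid at any amplitude and without symmetry, which shows that every exact oscillon of the quartic theory has a gradient instability.
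\end{abstract}

\maketitle

\section{Introduction}

Non-linear field equations often admit lumps of energy that do not disperse. For canonical scalars in three spatial dimensions, Derrick's theorem \cite{Derrick} forbids stable static lumps, but time dependence provides two ways around it. A field with a $\mathrm{U}(1)$ symmetry can rotate in its internal space and form a \emph{Q-ball} \cite{Qballs}, and a real field can oscillate at a frequency below its mass and form an \emph{oscillon} \cite{Gleiser,Fodor}. The two are close relatives, since averaging a real theory over its oscillation produces a complex one \cite{Kasuya,Blaschke}. The attraction usually comes from a potential, but it can also come from a non-canonical kinetic term \cite{Amin}. The relation between oscillons and Q-balls has recently been extended to that case in 1 + 1 dimensions \cite{daHora}.

Galileons \cite{Nicolis} are a natural setting in which to ask whether higher-derivative operators can do the same job. Their equations are second order, their non-linearities can be large while other operators in the effective field theory (EFT) remain small, and a mass term does not spoil their non-renormalization \cite{Goon,deRham}. They have no stable static solitons \cite{Endlich} (see also \cite{Carrillo}), although there are lumps that move at the speed of light \cite{Masoumi} and static solutions when several galileons are constrained to a sphere \cite{Padilla}.

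The closest earlier work is that of Sakstein and Trodden \cite{ST}, who proposed that the massive quartic galileon supports oscillons in 2 + 1 and 3 + 1 dimensions. They derived a small-amplitude profile equation and reported a continuous family of numerical solutions of class $C^1$. Their expansion needs the mass $m$ to be much larger than the cut-off $\Lambda$. They left open whether oscillons exist outside this limit, how they radiate, and whether they are stable. We know of no later work that settles these questions. The purpose of this paper is to address them analytically, without assuming that any coupling is large.

\subsection{Summary of Results and Plan of the Paper}

We find the following.
\begin{enumerate}
\item {\bf Small amplitudes and low dimensions}: The profile equation of \cite{ST} has no non-zero localized $C^1$ solution, even in the weak sense. The full quartic theory has no exact oscillons in 1 + 1 or 2 + 1 dimensions, and in 3 + 1 dimensions they must reach the Vainshtein regime.
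\item {\bf Exact solutions in 3 + 1 dimensions}: For every positive quartic coupling and every frequency $0<\omega<m$, the Lorentz-invariant $\mathrm{SO}(2)$ massive galileon has an exactly periodic, real-analytic, exponentially localized solution. In particular, one may take $m\ll\Lambda$. This is our main result.
\item {\bf A single real field}: The same profile gives smooth quasi-breathers of one real galileon, to the order in the amplitude considered in \cite{ST}. This requires either a small sound speed or, for a Lorentz-invariant galileon action, a suitable static source.
\item {\bf Stability}: Every exact oscillon of the quartic theory, real or $\mathrm{SO}(2)$, has a region in which the gradient energy of fluctuations has the wrong sign.
\end{enumerate}
We do not decide whether a single real galileon with unit sound speed has large-amplitude oscillons in vacuum. The first and last results apply to that theory and constrain any that it may have.

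Section \ref{sec:osc} fixes our terminology and section \ref{sec:eft} introduces the theories. We derive the results in section \ref{sec:main} and conclude in section \ref{sec:concs}. The existence proof for the profile is in Appendix \ref{app:proof}. The metric is mostly positive and $\hbar=c=1$.

\section{Oscillons, Quasi-Breathers, and Q-Balls}
\label{sec:osc}

We work in $d+1$ dimensions with $d\le3$. Consider a smooth solution $\pi$, defined for $t\ge0$, which together with its derivatives up to third order is bounded by $C(1+|x|)^{-3}$ uniformly in time. An overbar denotes the long-time average, taken along a sequence of times for which the averages we need converge. We call $\pi$ an \emph{exact oscillon} if
\begin{equation}\label{eq:def}
\overline{\textstyle\int|\nabla\pi|^2}>0,\qquad
\overline{\textstyle\int\dot\pi^2}\le m^2\,\overline{\textstyle\int\pi^2}.
\end{equation}
Here and below, integrals without a measure are over space. The second condition says that the root-mean-square frequency does not exceed the mass, which expresses the usual idea that an oscillon is built mainly from modes that cannot propagate. Neither periodicity nor spherical symmetry is assumed. For several fields we sum over components, so the definition includes Q-balls with $\omega<m$.

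Real fields usually radiate through their higher harmonics, and so one looks instead for \emph{quasi-breathers} \cite{Fodor}. These are localized periodic approximations with an amplitude of order $\ve\ll1$. At order $\ve^3$, the terms in the field equation at harmonics other than the fundamental can be cancelled by correcting the field. The resonant term at the fundamental frequency cannot, and its vanishing is a differential equation for the profile. The existence of a quasi-breather at this order, which is the order treated in \cite{Amin,ST}, therefore comes down to the existence of a localized solution of that equation.

\section{Massive Quartic Galileon Effective Field Theory}
\label{sec:eft}

Let $e_k(A)$ be the sum of the $k\times k$ principal minors of a matrix $A$, and let $\Pi^\mu{}_\nu=\partial^\mu\partial_\nu\pi$. The action and field equation for a single real galileon are
\begin{align}
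S[\pi]&=\int\dd^{d+1}x\left[\frac12\dot\pi^2-\frac{c_s^2}{2}|\nabla\pi|^2-\frac{m^2}{2}\pi^2+\frac g4\,\pi\, e_3(\Pi)\right],\label{eq:action}\\
\E[\pi]&\equiv-\ddot\pi+c_s^2\nabla^2\pi-m^2\pi+g\,e_3(\Pi)=0,\label{eq:eom}
\end{align}
where $|g|=\Lambda^{-6}$ in 3 + 1 dimensions. The quartic theory of \cite{ST} is the Lorentz-invariant case $c_s=1$ with $g>0$, the sign that gives Vainshtein screening. We keep $c_s>0$ free for later use.

It is helpful to separate space from time. Write $\pi_i=\partial_i\pi$, $H_{ij}=\partial_i\partial_j\pi$ and $\sigma_k=e_k(H)$. The tensors $T_k=\partial\sigma_{k+1}/\partial H$ obey \cite{Reilly}
\begin{equation}
\begin{gathered}
T_1=\sigma_1 I-H,\qquad T_2=\sigma_2I-T_1H,\qquad \partial_iT_k^{ij}=0,\\
\operatorname{tr}T_k=(d-k)\sigma_k,\qquad \operatorname{tr}(T_kH)=(k+1)\sigma_{k+1},
\end{gathered}
\end{equation}
and expanding the minors that contain the time index gives
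\begin{equation}\label{eq:split}
e_3(\Pi)=\sigma_3-\ddot\pi\,\sigma_2+T_1^{ij}\dot\pi_i\dot\pi_j.
\end{equation}
Equation \eqref{eq:eom} then follows from the Lagrangian $L=K_2+K_4-G_2-G_4-M$, where
\begin{gather}
K_2=\frac12\int\dot\pi^2,\quad K_4=\frac g2\int\sigma_2\dot\pi^2,\quad
G_2=\frac{c_s^2}2\int|\nabla\pi|^2,\quad M=\frac{m^2}2\int\pi^2,\\
G_4=-\frac g4\int\pi\sigma_3=\frac g{12}\int T_2^{ij}\pi_i\pi_j=\frac g6\int\sigma_2|\nabla\pi|^2.\label{eq:G4}
\end{gather}
To obtain the last form, use $2\sigma_2=\partial_j(T_1^{ij}\pi_i)$ and integrate by parts, which gives $\int\sigma_2|\nabla\pi|^2=\int(T_2-\sigma_2I)^{ij}\pi_i\pi_j$. We also define $\Delta=M-K_2$, so that \eqref{eq:def} reads $\overline{G_2}>0$ and $\overline\Delta\ge0$.

Fluctuations have the kinetic term $-\frac12Z^{\mu\nu}\partial_\mu\delta\pi\,\partial_\nu\delta\pi$. Its spatial part is
\begin{equation}\label{eq:Z}
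Z^{ij}=\frac{\partial\E}{\partial H_{ij}}=c_s^2\delta^{ij}+g\left[T_2^{ij}-\ddot\pi\,T_1^{ij}+|\nabla\dot\pi|^2\delta^{ij}-\dot\pi_i\dot\pi_j\right].
\end{equation}
As in \cite{Nicolis,Andrews}, we speak of a gradient instability when this has a negative eigenvalue.

We will also need the theory of two galileons with an $\mathrm{SO}(2)$ symmetry. In 3 + 1 dimensions this symmetry allows exactly one galileon interaction, the quartic one with coefficient proportional to $\delta_{(IJ}\delta_{KL)}$ \cite{Padilla,Hinterbichler}. That tensor is proportional to the angular average of a product of four unit vectors, and so the massive theory can be written as
\begin{equation}\label{eq:so2}
S_{\mathrm{SO}(2)}=2\big\langle S[\pi_\theta]\big\rangle_\theta,\qquad
\pi_\theta=\pi^{(1)}\cos\theta+\pi^{(2)}\sin\theta,
\end{equation}
where $\langle\cdot\rangle_\theta$ is the average over the circle. The field equations are
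\begin{equation}\label{eq:so2eom}
\big\langle\cos\theta\;\E[\pi_\theta]\big\rangle_\theta=\big\langle\sin\theta\;\E[\pi_\theta]\big\rangle_\theta=0.
\end{equation}
In this theory, $K_2$, $G_4$ and all similar integrals stand for twice the $\theta$-average of the corresponding integral for $\pi_\theta$.

\section{Galileon-Supported Oscillons}
\label{sec:main}

\subsection{Warm Up: 1 + 1 and 2 + 1 Dimensions}

We begin by applying to time-dependent solutions the two rescalings that were used for static ones in \cite{Endlich}. The momentum conjugate to $\pi$ is $p=(1+g\sigma_2)\dot\pi$, and on a solution any variation satisfies $\delta L=\frac{\rm d}{{\rm d}t}\int p\,\delta\pi$. The choice $\delta\pi=\pi$ multiplies each term in $L$ by its degree. The choice $\delta\pi=x\cdot\nabla\pi$ multiplies a term with $k$ spatial derivatives by $k-d$. With $V_1=\int p\,\pi$ and $V_2=\int p\,x\cdot\nabla\pi$, we find in both theories that
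\begin{align}
\dot V_1&=-2\Delta-2G_2+4K_4-4G_4,\label{eq:V1}\\
\dot V_2&=d\,\Delta+(d-2)G_2+(4-d)K_4+(d-6)G_4.\label{eq:V2}
\end{align}
For an exact oscillon $V_1$ and $V_2$ are bounded, so the left-hand sides average to zero and
\begin{equation}\label{eq:virial}
\overline{G_4}=\frac d4\,\overline{G_2}+\frac{d+4}4\,\overline\Delta,\qquad
\overline{K_4}=\frac{d+2}4\,\overline{G_2}+\frac{d+6}4\,\overline\Delta.
\end{equation}
In particular $\overline{G_4}>0$. But $\sigma_3$ vanishes identically for $d\le2$, so \emph{there are no exact oscillons in 1 + 1 or 2 + 1 dimensions}, for either sign of $g$.

For $d=3$, equations \eqref{eq:G4} and \eqref{eq:virial} require
\begin{equation}\label{eq:threshold}
\sup\, g\,\sigma_2\ge\frac94c_s^2,
\end{equation}
where the supremum is over spacetime, and also over $\theta$ in the $\mathrm{SO}(2)$ theory. The second spatial derivatives must therefore be in the Vainshtein regime. For a spherical configuration one has $G_4=\frac g{12}\int(\partial_r\pi)^4/r^2$, so $g>0$ is also necessary. The lesson is that the six-derivative term $G_4$ can never be a small correction.

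\subsection{3 + 1 Dimensions: The Small-Amplitude Limit}

The expansion of \cite{ST} takes $c_s=1$, $\pi\sim\ve$, $\nabla\sim\ve$ and $g\sim\ve^{-4}$ in units of $m$. This gives $g\sigma_2\sim\ve^2$, far below \eqref{eq:threshold}, and $G_4$ drops out. The profile equation found there is
\begin{equation}\label{eq:ST}
k\,\Phi''=\Phi-\frac{2\Phi'}\rho-\frac{3\Phi\Phi'^2}{4\rho^2}-\frac{\Phi'^3}{2\rho},\qquad k\equiv1+\frac{3\Phi\Phi'}{2\rho},
\end{equation}
where $\rho$ is a rescaled radius. In divergence form it reads
\begin{equation}\label{eq:STdiv}
\left(\rho^2\Phi'+\tfrac34\rho\,\Phi\Phi'^2\right)'=\rho^2\Phi+\tfrac14\rho\,\Phi'^3.
\end{equation}
The profiles reported in \cite{ST} are not smooth, so they need a separate argument. We now show that \emph{if $\Phi\in C^1[0,\infty)$ tends to zero at infinity and solves \eqref{eq:STdiv} as a distribution on $\rho>0$, then $\Phi\equiv0$}. This covers any $C^1$ function that solves \eqref{eq:ST} away from isolated points, because the bracket in \eqref{eq:STdiv} is continuous.

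Wherever $k\ne0$, the implicit function theorem applied to that bracket shows that $\Phi$ is $C^2$. At a zero of $k$ with $\rho>0$ we have $\Phi\neq0$ and $\Phi'=-2\rho/(3\Phi)$, and the right-hand side of \eqref{eq:ST} equals
\begin{equation}\label{eq:rhs}
\frac1\Phi\left(\Phi^2+1+\frac{4\rho^2}{27\Phi^2}\right)\ne0.
\end{equation}
Since $(k^2)'=(3\Phi/\rho)\,k\Phi''+\mathcal O(k)$, it follows that $(k^2)'$ has a strictly positive limit as such a zero is approached. An interval on which $k\neq0$ can therefore never end at a zero of $k$ as $\rho$ increases.

Now $k$ must be positive somewhere, since otherwise $(\Phi^2)'\le-4\rho/3$ for all $\rho$. Hence there is a $\rho_0\ge0$ with $k>0$ on $(\rho_0,\infty)$ and $k=0$ on $(0,\rho_0]$. If $\rho_0>0$, then $\Phi^2={\rm const}-2\rho^2/3$ on the inner interval. There $\Phi$ is smooth and the left-hand side of \eqref{eq:ST} vanishes, contradicting \eqref{eq:rhs}. Thus $k>0$ everywhere.

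Suppose that $\Phi$ is positive somewhere, changing its sign if necessary. At a stationary point with $\rho>0$ one has $\Phi''=\Phi$, so there is no positive local maximum away from the origin. It follows that $\Phi(0)>0$ and that $\Phi'\le0$ near the origin, where $k>0$ then gives $\Phi'=\mathcal O(\rho)$. The right-hand side of \eqref{eq:STdiv} is therefore positive for small $\rho$. However, the bracket on the left equals $\frac12\rho^2(1+k)\Phi'$, which starts at zero and is non-positive. This contradiction proves the claim. The numerical profiles of \cite{ST} thus cannot be $C^1$ solutions of \eqref{eq:ST} on the whole half-line.

\subsection{3 + 1 Dimensions: Exact Solutions}

We now take $g>0$ and keep every term. For a spherical field, \eqref{eq:split} becomes\footnote{The radial field equation displayed in \cite{ST} has half this coefficient for $\dot\pi'^2$. Their profile equation \eqref{eq:ST} corresponds to the coefficient given here.}
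\begin{equation}
e_3(\Pi)=\frac{2\pi'}r\left(\dot\pi'^2-\ddot\pi\pi''\right)+\frac{\pi'^2}{r^2}\left(\pi''-\ddot\pi\right).
\end{equation}
Substituting $\pi=f(r)\cos\vartheta$ with $\vartheta=\omega t-\theta$, and writing $w=f'/r$, gives $\E=\E_1\cos\vartheta+\E_3\cos3\vartheta$ exactly, where
\begin{align}
\E_1&=c_s^2(f''+2w)-(m^2-\omega^2)f+\frac{3g}4\left[w^2f''+\omega^2\left(2wff''+w^2f+\tfrac23wf'^2\right)\right],\\
\E_3&=\frac g4\left[w^2f''+\omega^2\left(2wff''+w^2f-2wf'^2\right)\right].
\end{align}
All but one of the parameters can be scaled out of $\E_1$ by setting
\begin{equation}\label{eq:scaling}
f(r)=\frac{2c_s}{\sqrt{3g}\,\omega^2}\,u(\rho),\qquad\rho=\omega r,\qquad\mu=\frac{m^2-\omega^2}{c_s^2\omega^2}.
\end{equation}
With primes now denoting $\rho$-derivatives and $y=-u'/\rho$, the condition $\E_1=0$ is
\begin{equation}\label{eq:profile}
\kappa\,u''=\mu u+2y-uy^2+\tfrac23\rho^2y^3,\qquad\kappa\equiv1+y^2-2uy.
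\end{equation}

Deleting the term $y^2$ from $\kappa$ gives back \eqref{eq:ST} after a rescaling. That term comes from $G_4$, and it changes the phase space qualitatively. Without it, the coefficient of $u''$ is negative at a central maximum and positive at infinity, so it must vanish in between. With it, the region $\kappa\le0$ of the positive quadrant is a tongue in the $(u,y)$ plane whose tip is at $u=y=1$. A solution can start above the tongue and pass around the tip.

In Appendix \ref{app:proof} we prove that this happens. \emph{For every $\mu>0$, equation \eqref{eq:profile} has a solution on $[0,\infty)$ that is a real-analytic function of $\rho^2$, is positive and strictly decreasing, has $\inf\kappa>0$, and satisfies}
\begin{equation}\label{eq:tail}
u(\rho)=\left(\mathcal B+o(1)\right)\frac{e^{-\sqrt\mu\,\rho}}\rho\quad\text{as }\rho\to\infty,\qquad\mathcal B>0.
\end{equation}
All of its derivatives decay exponentially as well.

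Given $0<\omega<m$, take $f$ from \eqref{eq:scaling} and set
\begin{equation}\label{eq:exact}
\pi^{(1)}=f(r)\cos\omega t,\qquad\pi^{(2)}=f(r)\sin\omega t.
\end{equation}
Then $\pi_\theta=f\cos\vartheta$, so $\E[\pi_\theta]=\E_3\cos3\vartheta$, and both averages in \eqref{eq:so2eom} vanish. Hence \emph{\eqref{eq:exact} is an exact, real-analytic, exponentially localized solution of the $\mathrm{SO}(2)$ massive galileon for every $g>0$ and every $0<\omega<m$}. It emits no radiation. It is a Q-ball in a theory whose potential is only a mass term, so the quartic galileon supplies all of the binding. Together with the warm up, this shows that for $d\le3$ spherical Q-balls with $0<\omega<m$ exist if and only if $d=3$ and $g>0$.

The energy is $E=K_2+K_4+G_2+G_4+M$, and the Noether charge satisfies $\omega Q=2(K_2+K_4)$. Using \eqref{eq:virial},
\begin{equation}
E=2M+3(G_2+\Delta),\qquad\omega Q=2M+\tfrac52(G_2+\Delta).
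\end{equation}
Thus $0<\omega Q<E<\frac65\omega Q$. Whenever $\omega\le5m/6$, the solution is lighter than $Q$ free particles.

No large coupling has been used. For $c_s=1$ and fixed $\omega/m$, equation \eqref{eq:scaling} shows that the object has size $\sim1/m$ and that $\partial^2\pi\sim\Lambda^3$. The terms in \eqref{eq:action} are then of order $\Lambda^6/m^2$. Evaluated on the solution, a higher-derivative operator $\Lambda^4(\partial/\Lambda)^l(\partial^2\pi/\Lambda^3)^n$ is smaller by a factor of $(m/\Lambda)^{l+2}$. For $m\ll\Lambda$ the background therefore satisfies the power counting of the EFT. Fluctuations are a separate matter, to which we return in section \ref{sec:stab}.

\subsection{3 + 1 Dimensions: A Single Real Field}
\label{sec:real}

For a real field the third harmonic $\E_3$ does not cancel, and a controlled expansion needs it to be small. Equation \eqref{eq:threshold} suggests how to arrange this, because the threshold amplitude is proportional to $c_s$. Fix $m$, $g>0$ and $\mu>0$, and take
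\begin{equation}
c_s=\ve,\qquad\omega^2=\frac{m^2}{1+\mu\ve^2}.
\end{equation}
Then $f=\mathcal O(\ve)$, $\E_1=0$ and $\E_3=\mathcal O(\ve^3)$. The field
\begin{equation}\label{eq:quasi}
\pi=f\cos\omega t-\frac{\E_3}{9\omega^2-m^2}\cos3\omega t
\end{equation}
satisfies $\E[\pi]=\mathcal O(\ve^5)$ uniformly in spacetime, with an exponentially localized remainder. Indeed, $-\partial_t^2-m^2$ acting on the second term cancels $\E_3\cos3\omega t$, and every other contribution of that term carries a factor of $c_s^2$ or two more powers of the field. Equation \eqref{eq:quasi} is therefore a real-analytic quasi-breather supported by the quartic galileon alone.

The same quasi-breather arises from a Lorentz-invariant galileon action coupled to a static source $j$. Consider
\begin{equation}\label{eq:sourced}
\gamma\,\Box\pi+\beta\left[1-\det(I-\Pi/b)\right]-m^2\pi=-j.
\end{equation}
The square bracket equals $e_1/b-e_2/b^2+e_3/b^3-e_4/b^4$, so this is a massive galileon with cubic, quartic and quintic terms. It is solved by $\pi_0=\frac12b(1-\lambda)r^2$ when $j=m^2\pi_0-3\gamma b(1-\lambda)-\beta(1-\lambda^3)$. Write $\pi=\pi_0+\varphi(t,\sqrt\lambda\,x)$. The determinant becomes $\lambda^3\det(I-\tilde\Pi/b)$, where $\tilde\Pi$ is built from $\varphi$ in the rescaled coordinates. Choosing
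\begin{equation}
\gamma=1-\tfrac12\ve^2,\qquad\gamma\lambda=gb^2=\tfrac12\ve^2,\qquad\beta\lambda^3=gb^3,
\end{equation}
turns \eqref{eq:sourced} into
\begin{equation}
-\ddot\varphi+\ve^2\nabla^2\varphi-m^2\varphi+g\,e_3(\tilde\Pi)=gb\,e_2(\tilde\Pi)+\frac gb\,e_4(\tilde\Pi).
\end{equation}
The left-hand side is \eqref{eq:eom} with $c_s=\ve$. On $\varphi=f\cos\omega t$, the right-hand side is $\mathcal O(\ve^3)$ and contains only the harmonics $n=0,2,4$. These are not resonant. Adding each of them to \eqref{eq:quasi}, divided by $n^2\omega^2-m^2$, again leaves a remainder of order $\ve^5$. The couplings and the source in this example are tuned, and the source is idealized as extending over all space.

\subsection{Stability}
\label{sec:stab}

The Vakhitov-Kolokolov criterion does not apply directly to galileons \cite{ST}. Instead, we compute a weighted average of the gradient matrix \eqref{eq:Z} exactly. Let $d=3$ and define
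\begin{equation}
\Theta=\int Z^{ij}N_{ij},\qquad N_{ij}=|\nabla\pi|^2\delta_{ij}-\pi_i\pi_j.
\end{equation}
The matrix $N$ is non-negative and selects the directions tangent to the level surfaces of $\pi$. In the absence of a gradient instability, $\Theta\ge0$.

The first term of \eqref{eq:Z} contributes $4G_2$ to $\Theta$. By \eqref{eq:G4}, the second contributes
\begin{equation}
g\int\left(\sigma_2|\nabla\pi|^2-T_2^{ij}\pi_i\pi_j\right)=-6G_4.
\end{equation}
For the others, set $U=T_1^{ij}N_{ij}=\sigma_1|\nabla\pi|^2+H_{ij}\pi_i\pi_j$ and $V_3=g\int\dot\pi\,U$. Their contribution is
\begin{equation}\label{eq:rest}
-\dot V_3+g\int\left[\dot\pi\dot U+|\nabla\dot\pi|^2|\nabla\pi|^2+(\nabla\pi\cdot\nabla\dot\pi)^2\right],
\end{equation}
where
\begin{equation}
\dot U=|\nabla\pi|^2\nabla^2\dot\pi+\dot H_{ij}\pi_i\pi_j+2\sigma_1\pi_i\dot\pi_i+2H_{ij}\pi_i\dot\pi_j.
\end{equation}
Integrating the first two terms of $\dot\pi\dot U$ by parts cancels the last two terms in \eqref{eq:rest}. The integral that remains is
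\begin{equation}
g\int\dot\pi\,\dot\pi_j\,T_1^{ij}\pi_i=-g\int\sigma_2\dot\pi^2=-2K_4.
\end{equation}
We conclude that $\Theta=4G_2-6G_4-2K_4-\dot V_3$. The field equation has not been used, so this holds for each $\pi_\theta$ and hence in the $\mathrm{SO}(2)$ theory too. Eliminating $G_4$ and $K_4$ with \eqref{eq:V1} and \eqref{eq:V2} gives the sum rule
\begin{equation}\label{eq:sumrule}
\Theta+3G_2+15\Delta=\dot{\mathcal V},\qquad\mathcal V=4V_2-\tfrac32V_1-V_3.
\end{equation}
For an exact oscillon $\mathcal V$ is bounded, and so
\begin{equation}\label{eq:unstable}
\overline\Theta=-3\,\overline{G_2}-15\,\overline\Delta<0.
\end{equation}
\emph{Every exact oscillon of the massive quartic galileon therefore has a region where the gradient energy of fluctuations has the wrong sign}, whatever its amplitude or shape.

In general this is a statement in the rest frame of the object. For a spherical real field, $\Theta=2\int Z^\Omega\pi'^2$, where $Z^\Omega$ is the doubly degenerate angular eigenvalue. Where $Z^\Omega<0$ the matrix $Z^{\mu\nu}$ has at least two negative directions, so no change of frame restores the signature that it has in the vacuum.

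For the solutions \eqref{eq:exact}, consider fluctuations parallel to the field in the internal space. Their radial gradient coefficient is $c_s^2\kappa$, which is positive everywhere. By \eqref{eq:unstable}, their angular coefficient is negative in some shell. The quasi-breathers \eqref{eq:quasi} share this problem for small $\ve$, because at leading order their time average is the average over $\theta$. This resembles the angular instability of static galileon profiles around point sources \cite{Nicolis,Andrews}, but \eqref{eq:unstable} needs no source and no knowledge of the profile.

Equation \eqref{eq:sumrule} holds at each instant, so it also constrains objects that radiate. If $Z^{ij}\ge0$ for $0\le t\le T$ and $\int_0^T\Delta\dd t\ge0$, then $3\int_0^TG_2\dd t\le\mathcal V(T)-\mathcal V(0)$. The virial $\mathcal V$ must then grow at an average rate of at least $3G_2$, as it does for a freely spreading wave packet.

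\section{Conclusions and Outlook}
\label{sec:concs}

The quartic galileon can bind an oscillating field without help from a potential, as Sakstein and Trodden proposed, but it does not do so through their small-amplitude profiles. The binding requires a balance between the term $K_4$ and the six-derivative term $G_4$, which is absent in fewer than three spatial dimensions. With both terms present there is an analytic profile at every frequency below the mass. It gives exact solutions of the $\mathrm{SO}(2)$ theory, including for $m\ll\Lambda$, and quasi-breathers of a real field in the two settings of section \ref{sec:real}.

The same balance forces a gradient instability. Its growth rate increases with the wavenumber, so the fate of these objects depends on physics at the cut-off, about which we have made no assumption (see \cite{Tolley} for obstructions to a standard UV completion). We therefore do not expect the purely quartic theory to leave long-lived oscillons behind in the early Universe.

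Several questions remain. We have not shown that the profile is unique, nor continued \eqref{eq:quasi} to higher orders. We have neither constructed nor excluded large-amplitude oscillons of one real field in vacuum with $c_s=1$, although \eqref{eq:threshold} and \eqref{eq:unstable} apply to them. Finally, the cubic and quintic galileons add terms to the sum rule that our argument does not control. It would be interesting to know whether they allow a stable oscillon.

\appendix

\section{Phase Space Analysis for the Quartic Galileon in 3 + 1 Dimensions}
\label{app:proof}

Here we prove the existence statement below equation \eqref{eq:profile}, for fixed $\mu>0$. The strategy is the overshoot/undershoot method \cite{Coleman}. The additional difficulty is to keep the solutions away from the singular surface $\kappa=0$.

\subsection{Regular Solutions}

Let $s=\rho^2/2$. A subscript $s$ denotes an $s$-derivative. Define
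\begin{equation}
P=y+\tfrac13y^3-uy^2,\quad W=3P+\mu u,\quad F=W+\tfrac43sy^3,\quad h=\tfrac{13}3y^3-\mu y.
\end{equation}
Since $u''=-y-\rho y'$, equation \eqref{eq:profile} is the system
\begin{equation}\label{eq:sys}
u_s=-y,\qquad y_s=-q,\qquad2s\kappa q=F.
\end{equation}
It can also be written in either of the forms
\begin{equation}\label{eq:flux}
(\rho^3P)'=\tfrac13\rho^4y^3-\mu\rho^2u,\qquad(\rho^3W)'=\rho^4(y^3-\mu y).
\end{equation}
For a solution that is regular at the origin, the second form integrates to
\begin{equation}\label{eq:W}
W=\frac{2s}5\,\mathcal M\!\left[y^3-\mu y\right],\qquad\mathcal M[X](s)\equiv\int_0^15x^4X(x^2s)\dd x,
\end{equation}
where $\mathcal M$ is an average with unit total weight. In particular $W(0)=0$. With $a=y(0)$, this gives
\begin{equation}
u(0)=\frac{a(3+a^2)}{3a^2-\mu},\qquad\kappa(0)=\frac{a^4-(3+\mu)a^2-\mu}{3a^2-\mu}.
\end{equation}
Let $a_c$ be the positive zero of the numerator of $\kappa(0)$, so that $a_c^2>3+\mu$. We take $a>a_c$, for which $u$, $\kappa$ and $h$ are positive at the origin.

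Because $\partial W/\partial y=3\kappa\neq0$, we can solve locally for $y$ as an analytic function of $u$ and $W$. Inserting \eqref{eq:W} and $u=u(0)-s\int_0^1y(xs)\dd x$ gives a fixed-point equation for $y$. Both integrals carry a factor of $s$, so this is a contraction on the bounded holomorphic functions close to $a$ on a small disc in $s$. There is thus a unique regular solution. It is analytic in $s$, depends continuously on $a$, and continues by \eqref{eq:sys} while it is bounded and $\kappa$ stays away from zero.

Call the solution \emph{admissible} on the maximal interval starting at the origin on which $u$, $y$ and $\kappa$ are all positive. Differentiating gives
\begin{align}
F_s&=h-(3\kappa+4sy^2)q,\qquad\kappa_s=2y^2-2(y-u)q,\label{eq:Fs}\\
2s\kappa\,q_s&=h-5\kappa q-4sy^2q-2sq\,\kappa_s.\label{eq:qs}
\end{align}
Hence $q(0)=h/(5\kappa)>0$, and $F>0$ for small $s>0$. At a first later zero of $F$ in the admissible interval we would have $u(3y^2-\mu)=3y+y^3+\frac43sy^3>0$. This implies $F_s=h>0$, which is impossible at a first zero. Therefore \emph{both $u$ and $y$ decrease strictly on the admissible interval}.

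We say that the solution \emph{overshoots} if this interval ends at a finite point where $u=0$ and $y>0$. There $\kappa>1$ and the crossing is transversal, so the set $\mathcal A$ of overshooting values of $a$ is open.

\subsection{Large Amplitudes Overshoot}

Let $a^2>2\mu+15$, and follow the solution while it is admissible and $y^2\ge2\mu+15$. In this range $y^3-\mu y$ is an increasing function of $y$ and is at least $y^3/2$. Equation \eqref{eq:W} and the definition of $W$ then give
\begin{equation}
\tfrac15sy^3\le W\le\tfrac25sa^3,\qquad W\le y^3+3y\le\tfrac65y^3.
\end{equation}
It follows that $s\le6$. Moreover, $W\ge0$ gives $u\le y(y^2+3)/(3y^2-\mu)\le\frac25y$, and so $\kappa\ge1+y^2/5$. Using each upper bound on $W$ in \eqref{eq:sys},
\begin{equation}
q\le\frac{13a^3}{3y^2},\qquad q\le\left(\frac3s+\frac{10}3\right)y.
\end{equation}
The first bound gives $y^3\ge a^3/2$ for $s\le1/26$, and the second gives $q\le82y$ afterwards. Thus $y\ge\frac12e^{-492}a$ throughout. For large enough $a$, the value $y^2=2\mu+15$ is never reached. The interval must nevertheless end by $s=6$, and it can only do so at $u=0$. Hence $\mathcal A$ is not empty.

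\subsection{Overshooting Solutions Avoid the Singular Surface}

We claim that \emph{if $a\in\mathcal A$ ranges over a bounded set, then $\kappa\ge\delta$ on the admissible interval for some $\delta>0$ independent of $a$}.

Suppose not. Then there is a sequence of such solutions whose minima of $\kappa$ tend to zero. Let the minima be attained at $s_n=\rho_n^2/2$, which is not the right endpoint. The values $(u_n,y_n)$ there are bounded by the initial values, so we may assume that they converge. The limit has $\kappa=0$, that is, $y>0$ and $u=(1+y^2)/(2y)$.

We first show that the limit is the tip $u=y=1$. Direct substitution shows that
\begin{equation}\label{eq:fold}
\kappa=F=0\quad\Longrightarrow\quad(y-u)h-4sy^4=\tfrac23y^4+\left(\tfrac73+\mu\right)y^2+2\mu>0.
\end{equation}
If $s_n=0$ for infinitely many $n$, then $F=0$ at these points, and $\kappa_s\ge0$ gives $(y-u)h\le5\kappa y^2\to0$. This contradicts \eqref{eq:fold}. We may therefore take the minima to be interior. Then $\kappa_s=0$, so that $y_n>u_n$ and $q=y^2/(y-u)$ at $s_n$. Also
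\begin{equation}
0\le\kappa_{ss}=2q^2-6yq-2(y-u)q_s,
\end{equation}
so $q_s\le q^2/(y-u)$. Equation \eqref{eq:qs} now gives
\begin{equation}\label{eq:minineq}
h-4sy^2q\le\kappa\left(5q+\frac{2sq^2}{y-u}\right)\quad\text{at }s_n.
\end{equation}
Suppose that the limit has $y>u$. Then $q$ is bounded at $s_n$. So is $s_n$ itself, because $s(\frac43y^3-2\kappa q)=-W$. Along a subsequence, the limit then has $\kappa=F=0$, while \eqref{eq:minineq} gives $(y-u)h\le4sy^4$. This again contradicts \eqref{eq:fold}. Hence $(u_n,y_n)\to(1,1)$.

Next we show that a solution passing this close to the tip can overshoot only if $\rho_n$ is large. We use functions of Pohozaev type \cite{Pohozaev},
\begin{equation}
J_\alpha=\rho^5y^2\left(\tfrac12+\tfrac14y^2-\tfrac23uy\right)-\tfrac12\mu\rho^3u^2-\alpha\rho^3uP.
\end{equation}
By \eqref{eq:profile} and \eqref{eq:flux}, they satisfy
\begin{equation}\label{eq:Jp}
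J_\alpha'=\rho^4y^2\left[\alpha-\frac12+\left(\frac14+\frac\alpha3\right)y^2-\frac{1+4\alpha}3uy\right]-\left(\frac32-\alpha\right)\mu\rho^2u^2.
\end{equation}
Each $J_\alpha$ is positive at the endpoint where $u=0$. At $\rho_n$ we have $J_\alpha/\rho_n^3=(\frac1{12}+o(1))\rho_n^2-\frac\mu2-\frac\alpha3+o(1)$, so that
\begin{equation}\label{eq:Jimp}
J_\alpha(\rho_n)>0\ \text{for all large }n\quad\Longrightarrow\quad\liminf\rho_n^2\ge6\mu+4\alpha.
\end{equation}
For large $n$, monotonicity gives $y^2\le12/11$ from $\rho_n$ to the endpoint. For $\alpha=1/6$, the square bracket in \eqref{eq:Jp} is then $-\frac13+\frac{11}{36}y^2-\frac59uy\le0$. Thus $J_{1/6}(\rho_n)>0$, and \eqref{eq:Jimp} gives $\rho_n^2>2/3$ for large $n$.

Now take $\alpha=1/2$. If $J_{1/2}(\rho_n)\le0$, there is a point $\rho\ge\rho_n$ before the endpoint at which $J_{1/2}=0$ and $J_{1/2}'\ge0$. The second condition reads $\mu u^2\le\rho^2y^3(\frac5{12}y-u)$, and in particular $u\le\frac5{12}y$. The first then gives
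\begin{equation}
uP=\rho^2y^2\left(1+\tfrac12y^2-\tfrac43uy\right)-\mu u^2\ge\rho^2y^2\left(1+\tfrac1{12}y^2-\tfrac13uy\right)\ge\tfrac{31}{33}\rho^2y^2.
\end{equation}
On the other hand, $uP\le\frac5{12}y^2(1+\frac13y^2)\le\frac{25}{44}y^2$. Together these give $\rho^2\le\frac{75}{124}<\frac23$, a contradiction. Hence $J_{1/2}(\rho_n)>0$, and
\begin{equation}\label{eq:far}
\liminf\rho_n^2\ge2+6\mu.
\end{equation}

Finally, we show that a regular solution cannot arrive near the tip at so large a radius. For $\rho\le\rho_n$ we have $y\ge y_n$, and so $u\ge u_n+\frac12y_n(\rho_n^2-\rho^2)$. The condition $\kappa>0$ then gives
\begin{equation}
y>2u-\frac1y\ge2u_n-\frac1{y_n}+y_n(\rho_n^2-\rho^2).
\end{equation}
Let $Y_n=\mathcal M[y](s_n)$. Since $\int_0^15x^4(1-x^2)\dd x=2/7$, equation \eqref{eq:far} gives $\liminf Y_n\ge(11+12\mu)/7$. For large $n$ we therefore have $Y_n\ge\frac{11}7+\mu$ and $\rho_n^2\ge2(1+\mu)$. Jensen's inequality applied to \eqref{eq:W} yields
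\begin{equation}
W(s_n)\ge\frac{\rho_n^2}5\,Y_n\left(Y_n^2-\mu\right)\ge\frac25\left(\frac{11}7\right)^3(1+\mu)>\frac32(1+\mu).
\end{equation}
But $(u_n,y_n)\to(1,1)$ implies $W(s_n)\to1+\mu$. This contradiction proves the claim.

\subsection{The Localized Solution}

Let $a_*=\inf\mathcal A$. Since $\kappa(0)\to0$ as $a\to a_c$, the claim shows that $a_*>a_c$. Since $\mathcal A$ is open, $a_*\notin\mathcal A$. By continuous dependence, the solution with $a=a_*$ has $\kappa\ge\delta$ on its admissible interval.

Suppose that this interval is finite. The solution is monotonic and bounded, so it extends regularly through the endpoint, where $u$ or $y$ must vanish. The case $u=0<y$ would put $a_*$ in $\mathcal A$. The case $u=y=0$ would force the solution to vanish identically, by uniqueness. In the case $y=0<u$ we have $y_s=-\mu u/(2s)<0$, so all nearby solutions also reach $y=0$ while $u>0$. They do not overshoot, contrary to the definition of $a_*$. The solution is therefore admissible for all $s\ge0$.

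Because $y$ decreases and $\int_0^\infty y\dd s\le u(0)$, we have $sy\to0$, and so $\kappa\to1$. If $u$ had a limit $u_\infty>0$, then \eqref{eq:sys} would give $y_s\sim-\mu u_\infty/(2s)$, which is not integrable. Hence $u\to0$.

For the rate of decay, write \eqref{eq:profile} as
\begin{equation}\label{eq:lin}
\kappa u''+\frac{2-uy+\frac23\rho^2y^2}\rho\,u'-\mu u=0.
\end{equation}
Since $y=o(\rho^{-2})$, the function $v=\rho u$ obeys a linear equation $v''=\mu v+\mathcal O(\rho^{-2})v+\mathcal O(\rho^{-2})v'$. Levinson's theorem \cite{CL} states that if $A$ is a constant matrix with distinct eigenvalues $\lambda_k$ and eigenvectors $p_k$, and $R(\rho)$ is integrable at infinity, then $X'=(A+R)X$ has a basis of solutions $e^{\lambda_k\rho}(p_k+o(1))$. Here $\lambda_k=\pm\sqrt\mu$. As $v$ is positive and grows at most linearly, it is a positive multiple of the decaying solution. This proves \eqref{eq:tail} and the exponential decay of $u'$. Differentiating \eqref{eq:lin} gives the decay of the higher derivatives, which completes the proof.

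\end{document}
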